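\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hardy's Uncertainty Principle and Heisenberg's Inequality]{Hardy's Uncertainty Principle, Heisenberg's Inequality and Schr\"odinger Evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Escauriaza, Kenig, Ponce and Vega on solutions of Schr\"odinger equations with potentials which have Gaussian decay at two times. Only linear exponential weights are used. Heisenberg's inequality, applied to the weighted solution, gives an ordinary differential inequality for its Gaussian width, and this yields the sharp constant directly.
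\end{abstract}
\maketitle

\section{Introduction}\label{S: intro}

This paper concerns solutions $u$ in $C([0,1],L^2(\Rn))$, in the sense of distributions, of
\begin{equation}\label{E: eq}
\partial_tu=i\left(\triangle u+V(x,t)u\right),\ \text{in}\ \Rn\times[0,1],
\end{equation}
where $V$ is bounded and complex-valued. The question is for which positive $\alpha$ and $\beta$ the condition
\begin{equation}\label{E: decay}
\|e^{|x|^2/\beta^2}u(0)\|_{L^2(\Rn)}+\|e^{|x|^2/\alpha^2}u(1)\|_{L^2(\Rn)}<+\infty
\end{equation}
forces $u$ to vanish.

When $V\equiv0$, $u(1)$ is a Fourier transform of $u(0)$, up to a dilation and unimodular factors. Hardy's uncertainty principle \cite{Hardy} then places the threshold at $\alpha\beta=4$.

Escauriaza, Kenig, Ponce and Vega \cite[Theorem 1]{JEMS} proved that $u\equiv0$ when $\alpha\beta<2$, for two classes of potentials. Their argument combines the logarithmic convexity of Gaussian means, weighted gradient bounds, the Appell transform, an estimate from \cite{KPV} and a Carleman inequality. In \cite{Duke} they reached $\alpha\beta<4$, by adding an iteration which improves the Gaussian weight at each step, and they showed that uniqueness fails for $\alpha\beta=4$. Fu and Sun \cite{FS} have since given endpoint examples with real, compactly supported potentials. See \cite{CEKPV} for the free endpoint case, and \cite{FM,FV} for surveys.

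We give a simpler proof of the following statement.

\begin{theorem}\label{T: main}
Let $u$ in $C([0,1],L^2(\Rn))$ solve \eqref{E: eq}, where $V$ is bounded and satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $V=V_1(x)+V_2(x,t)$, where $V_1$ is real-valued and bounded, and $e^{\lambda x_1}V_2$ is bounded for every $\lambda>0$.
\item[(b)] $\lim_{R\to+\infty}\|V\|_{L^1([0,1],L^\infty(\Rn\setminus B_R))}=0$.
\end{enumerate}
If \eqref{E: decay} holds and $\alpha\beta<4$, then $u\equiv0$.
\end{theorem}

In place of (a), \cite{JEMS} and \cite{Duke} assume that $V_1$ is real-valued and that $e^{|x|^2/(\alpha t+\beta(1-t))^2}V_2$ is bounded, which implies (a). So Theorem \ref{T: main} contains the main theorem of \cite{JEMS} and its sharp form in \cite{Duke}.

Write $\|g\|$ for the $L^2(\Rn)$-norm and $\|g\|_\lambda=\|e^{\lambda x_1}g\|$. Let $\cE$ be the class of $v$ in $C([0,1],L^2(\Rn))$ such that
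\[\sup_{[0,1]}\|v(t)\|_\lambda<+\infty,\ \text{for every}\ \lambda>0.\]
Theorem \ref{T: main} is a consequence of the next two results. The first is purely qualitative, and it is the only place where (a) or (b) is used.

\begin{theorem}\label{T: persistence}
Let $u$ in $C([0,1],L^2(\Rn))$ solve \eqref{E: eq}, with $V$ as in Theorem \ref{T: main}. If $\|u(0)\|_\lambda$ and $\|u(1)\|_\lambda$ are finite for every $\lambda>0$, then $u$ is in $\cE$.
\end{theorem}

\begin{theorem}\label{T: core}
Let $u$ in $\cE$ be a nonzero solution of \eqref{E: eq}, where $V$ is any bounded potential. Suppose that for some positive $\alpha$, $\beta$ and $C$,
\begin{equation}\label{E: moments}
\|u(0)\|_\lambda\le Ce^{\beta^2\lambda^2/4},\quad \|u(1)\|_\lambda\le Ce^{\alpha^2\lambda^2/4},\ \text{for all}\ \lambda>0.
\end{equation}
Then $\alpha\beta\ge4$.
\end{theorem}

The idea behind Theorem \ref{T: core} is to study
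\[\Phi(\lambda,t)=\log\|u(t)\|_\lambda\]
as a function of both variables. Take $V\equiv0$ and regard $e^{\lambda x_1}u(t)$, normalized, as a quantum state. Then $\Phi_{\lambda\lambda}$ is twice the variance of the position $x_1$, $\Phi_{tt}$ is $8\lambda^2$ times the variance of the momentum $-i\partial_{x_1}$, and $\Phi_{t\lambda}-\Phi_t/\lambda$ is $4\lambda$ times their covariance. Heisenberg's inequality, in the form given by Schr\"odinger \cite{Sch}, therefore reads
\begin{equation}\label{E: MA}
\Phi_{tt}\,\Phi_{\lambda\lambda}-\left(\Phi_{t\lambda}-\Phi_t/\lambda\right)^2\ge4\lambda^2.
\end{equation}
If $\Phi$ were of the form $\lambda^2y(t)^2$, this would say that $\ddot y\ge y^{-3}$. That inequality implies $y(0)y(1)\ge1$, while \eqref{E: moments} gives $y(0)y(1)\le\alpha\beta/4$.

To turn this into a proof, we write \eqref{E: MA} as a family of linear inequalities and average them in $\log\lambda$ over long intervals. The averaging makes $\Phi$ homogeneous in $\lambda$, and it also removes the potential, whose contribution is of lower order than $\lambda^2$. We need no Gaussian weight at intermediate times, no Appell transform, no Carleman inequality and no iteration. Linear weights produce constant coefficient operators, so the calculations are justified by Plancherel's theorem.

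Several ingredients are borrowed. Lemma \ref{L: convexity} is the convexity argument of Agmon and Nirenberg \cite{AN}, in the form used in \cite[Lemma 2]{JEMS} and \cite[Lemma 2]{Duke}. It was applied to free waves with linear weights in \cite{MRL}. Those papers discard a nonnegative Cauchy--Schwarz term, which we keep because it is the variance of the momentum. In Theorem \ref{T: persistence}, the regularization by the heat semigroup in case (a) comes from \cite[\S4]{JEMS}, and the separation of positive and negative frequencies in case (b) comes from \cite{KPV}. Both become short here because no uniformity in $\lambda$ is needed. The equation $\ddot y=y^{-3}$ governs the limit of the iteration in \cite{Duke}, whose weight is $e^{|x|^2/4y^2}$. To our knowledge, the use of \eqref{E: MA} and of the averaging in $\log\lambda$ is new. No result from these papers is assumed below.

Section \ref{S: lemmas} contains four lemmas. Theorem \ref{T: persistence} is proved in section \ref{S: persistence}, and Theorems \ref{T: core} and \ref{T: main} in section \ref{S: Heisenberg}.

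\section{Some Lemmas}\label{S: lemmas}

We set $(f,g)=\int_{\Rn}f\overline g\,dx$ and $D=-i\partial_{x_1}$. Because $\|g\|_\lambda^2\le\|g\|\,\|g\|_{2\lambda}$, the function $e^{\lambda x_1}v$ is in $C([0,1],L^2(\Rn))$ whenever $v$ is in $\cE$ and $\lambda>0$.

\begin{lemma}\label{L: convexity}
Let $\lambda>0$, $K\ge0$, $M\ge 0$, and let $v$ in $\cE$ solve $\partial_tv=i(\triangle v+F)$. Set
\[f=e^{\lambda x_1}v,\quad \cS=2\lambda D,\quad H(t)=\|f(t)\|^2+K^2,\]
and suppose that $H>0$ in $[0,1]$ and $\|F(t)\|_\lambda^2\le M^2H(t)$ for a.e.\ $t$. Then $\cS f$ is in $L^2_{\mathrm{loc}}((0,1),L^2(\Rn))$, and the functions
\[\Phi=\tfrac12\log H,\quad N=(\cS f,f)/H,\quad \sigma=\|(\cS-N)f\|/\sqrt H\]
satisfy, as distributions in $(0,1)$,
\begin{equation}\label{E: frequency}
|\Phi_t-N|\le M,\qquad N_t\ge2\sigma^2-2M\sigma.
\end{equation}
Moreover,
\begin{equation}\label{E: convex}
\Phi(t)\le(1-t)\Phi(0)+t\Phi(1)+2M+M^2,\ \text{when}\ 0\le t\le1.
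\end{equation}
\end{lemma}

\begin{proof}
With $G=ie^{\lambda x_1}F$, we have $\|G\|\le M\sqrt H$ and
\[\partial_tf-i(\triangle+\lambda^2)f-\cS f=G.\]
The space-time symbol of the operator on the left has real part $-2\lambda\xi_1$. By Plancherel's theorem in $\R^{n+1}$,
\[\|\psi\,\cS f\|_{L^2(\R^{n+1})}\le\|\psi G+\dot\psi f\|_{L^2(\R^{n+1})},\ \text{when}\ \psi\in C_0^\infty(0,1),\]
which is the first claim. Next,
\begin{align*}
\partial_tH&=2(\cS f,f)+2\re(G,f),\\
\partial_t(\cS f,f)&=2\|\cS f\|^2+2\re(G,\cS f).
\end{align*}
Indeed, these identities are immediate after projecting $f$ and $G$ onto the frequencies $|\xi|\le R$, where $\cS$ and $\triangle$ are bounded, symmetric and commute. By the first claim, $\|f\|^2$, $(\cS f,f)$ and the right hand sides are the limits in $L^1_{\mathrm{loc}}(0,1)$ of their projected versions, as $R\to+\infty$.

So $H$ and $(\cS f,f)$ are locally absolutely continuous, the latter after a change on a null set. The first identity gives $|\Phi_t-N|\le M$, and the quotient rule gives
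\[HN_t=2\left(\|\cS f\|^2-N^2H\right)+2\re\left(G,(\cS-N)f\right).\]
Since
\[\sigma^2H=\|\cS f\|^2-2N^2H+N^2\|f\|^2\le\|\cS f\|^2-N^2H,\]
\eqref{E: frequency} follows.

In particular $N_t\ge-M^2/2$. If $E(t)=\int_0^t(\Phi_t-N)$, then $|E|\le M$ and $\Phi-E-M^2t(1-t)/4$ is continuous and convex in $[0,1]$. This implies \eqref{E: convex}.
\end{proof}

The next two lemmas use the bounded weights
\[w=\min\{e^{\lambda x_1},r\},\quad \lambda>0,\ r>0,\]
which satisfy $|\nabla w|\le\lambda w$. The first is a standard semigroup bound; compare \cite{Davies} and \cite[Lemma 1]{JEMS}.

\begin{lemma}\label{L: heat}
Let $V_1(x)$ be real-valued and bounded, and let $\cL$ be the self-adjoint operator $\triangle+V_1$. If $\re z>0$, $\lambda>0$ and $g\in L^2(\Rn)$, then
\[\|e^{z\cL}g\|_\lambda\le e^{\lambda^2|z|^2/\re z+|z|\|V_1\|_\infty}\|g\|_\lambda.\]
\end{lemma}

\begin{proof}
For $s>0$, $v(s)=e^{sz\cL}g$ is in $H^2(\Rn)$, and integration by parts gives
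\begin{align*}
\tfrac12\partial_s\|wv\|^2&\le-\re z\,\|w\nabla v\|^2+2\lambda|z|\,\|w\nabla v\|\|wv\|+|z|\|V_1\|_\infty\|wv\|^2\\
&\le\left(\lambda^2|z|^2/\re z+|z|\|V_1\|_\infty\right)\|wv\|^2.
\end{align*}
Integrate over $0\le s\le1$ and let $r\to+\infty$.
\end{proof}

Let
\[\chi(\zeta)=\pi^{-1/2}\int_{-\infty}^0e^{-(s+\zeta)^2}\,ds.\]
This function is entire and $\chi(\zeta)+\chi(-\zeta)=1$.

\begin{lemma}\label{L: splitting}
The operators $T_\pm(t)=\chi(\mp D)e^{\pm it\triangle}$ satisfy
\[\|wT_\pm(t)g\|\le2e^{2\lambda^2}\|wg\|,\ \text{when}\ 0\le t\le1\ \text{and}\ g\in L^2(\Rn).\]
\end{lemma}

\begin{proof}
For real $a$ and $\mu$ we have $|\chi(a+i\mu)|\le e^{\mu^2}\chi(a)$ and $0\le\chi(a)\le1$. Also, $\chi(-a)\le e^{-a^2}$ when $a\ge0$. Hence, at $\xi+i\mu e_1$ with $\xi\in\Rn$ and $0\le\mu\le\lambda$, the modulus of the symbol of $T=T_\pm(t)$ is at most
\[e^{\mu^2}\chi(\mp\xi_1)e^{\pm2t\mu\xi_1}\le e^{2\lambda^2}.\]
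For $g$ in $C_0^\infty(\Rn)$, shift the contour in the Fourier inversion formula for $Tg$ from $\Rn$ to $\Rn+i\lambda e_1$. Plancherel's theorem gives
\[\|Tg\|\le e^{2\lambda^2}\|g\|,\qquad\|Tg\|_\lambda\le e^{2\lambda^2}\|g\|_\lambda.\]
By density, these bounds hold for all $g$ in $L^2(\Rn)$. Now write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to $\{e^{\lambda x_1}\le r\}$. Then
\[\|wTg\|\le\|Tg_1\|_\lambda+r\|Tg_2\|\le e^{2\lambda^2}\left(\|wg_1\|+\|wg_2\|\right)\le 2e^{2\lambda^2}\|wg\|.\qedhere\]
\end{proof}

The last lemma rests on the Ermakov--Lewis invariant \cite{Lewis}.

\begin{lemma}\label{L: ode}
If $y$ in $C^2([0,T])$ is positive and $\ddot y\ge y^{-3}$, then $y(0)y(T)\ge T$.
\end{lemma}

\begin{proof}
Set $a=t/y$ and $b=y-t\dot y$. Then $\dot a=b/y^2$ and $\dot b=-t\ddot y\le-a/y^2$, so $b$ decreases from $b(0)=y(0)$. As long as $b\ge0$, $a^2+b^2$ is nonincreasing, and therefore $a\le y(0)$. Once $b<0$, $a$ decreases. Thus $T/y(T)=a(T)\le y(0)$.
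\end{proof}

\section{Linear Exponential Weights. Proof of Theorem \ref{T: persistence}}\label{S: persistence}

\begin{proof}[Proof under condition \textup{(a)}]
Let $\cL=\triangle+V_1$, $0<\e\le1$ and $v=e^{\e\cL}u$. By Duhamel's formula,
\[v(t)=e^{(\e+it)\cL}u(0)+i\int_0^te^{(\e+i(t-s))\cL}(V_2u)(s)\,ds.\]
For every $\lambda>0$, $\|u(0)\|_\lambda$ is finite and $\|(V_2u)(s)\|_\lambda$ is bounded in $s$. So Lemma \ref{L: heat} shows that $v$ is in $\cE$. Moreover,
\[\partial_tv=i(\triangle v+F),\quad F=V_1v+e^{\e\cL}(V_2u).\]

Fix $\lambda>0$. By Lemma \ref{L: heat} with $z=\e$, there is $K>0$, independent of $\e$, which bounds $\|v(0)\|_\lambda$, $\|v(1)\|_\lambda$ and $\|e^{\e\cL}(V_2u)(t)\|_\lambda$. Lemma \ref{L: convexity} applies with this $K$ and $M=1+\|V_1\|_\infty$, and \eqref{E: convex} gives
\[\|e^{\e\cL}u(t)\|_\lambda\le\sqrt2\,Ke^{2M+M^2},\ \text{when}\ 0\le t\le1.\]
Let $\e$ tend to zero and use Fatou's lemma.
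\end{proof}

\begin{proof}[Proof under condition \textup{(b)}]
Write $u(t)=\chi(-D)u(t)+\chi(D)u(t)$. Use Duhamel's formula from time $0$ in the first term and from time $1$ in the second:
\begin{multline*}
u(t)=T_+(t)u(0)+i\int_0^tT_+(t-s)(Vu)(s)\,ds\\
+T_-(1-t)u(1)-i\int_t^1T_-(s-t)(Vu)(s)\,ds.
\end{multline*}
Fix $\lambda>0$. The quantity $A=\sup_{[0,1]}\|wu(t)\|$ is finite because $w$ is bounded. Lemma \ref{L: splitting} shows that, for every $R>0$,
\begin{multline*}
A\le2e^{2\lambda^2}\Big(\|u(0)\|_\lambda+\|u(1)\|_\lambda+e^{\lambda R}\|V\|_\infty\sup_{[0,1]}\|u(t)\|\\
+\|V\|_{L^1([0,1],L^\infty(\Rn\setminus B_R))}\,A\Big).
\end{multline*}
Choose $R$ so that the coefficient of $A$ on the right is at most $\frac12$. The resulting bound for $A$ does not depend on $r$, and we let $r\to+\infty$.
\end{proof}

\section{Heisenberg's Inequality. Proof of Theorems \ref{T: core} and \ref{T: main}}\label{S: Heisenberg}

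\begin{proof}[Proof of Theorem \ref{T: core}]
By Duhamel's formula and Gronwall's inequality, $u(t)\ne0$ for every $t$. For each $\lambda>0$, apply Lemma \ref{L: convexity} to $u$ with $K=0$ and $M=\|V\|_\infty$, and regard $\Phi=\log\|u(t)\|_\lambda$, $N$ and $\sigma$ as functions of $(\lambda,t)$. With a new constant $C$,
\begin{equation}\label{E: size}
-C\lambda\le\Phi(\lambda,t)\le\lambda^2\ell(t)+C,\ \text{when}\ \lambda\ge1,\qquad\ell(t)=\frac{\beta^2(1-t)+\alpha^2t}4.
\end{equation}
The upper bound follows from \eqref{E: convex} and \eqref{E: moments}. The lower bound follows from H\"older's inequality, which gives $\Phi(\lambda,t)\ge\lambda\Phi(1,t)-(\lambda-1)\log\|u(t)\|$, and from the continuity in $t$ of the right hand side.

\smallskip
\emph{Step 1. Heisenberg's inequality.} Let $f=e^{\lambda x_1}u$. By Lemma \ref{L: convexity}, $e^{\lambda x_1}Du=Df+i\lambda f$ is in $L^2_{\mathrm{loc}}((0,1),L^2(\Rn))$ for every $\lambda>0$. If $0<a<b$ and $\lambda$ stays in a compact subset of $(a,b)$, then $|x_1|^je^{\lambda x_1}\le C_j(e^{ax_1}+e^{bx_1})$ for all $j\ge0$. Hence, for a.e.\ $t$, $f$ and $Df$ are smooth $L^2(\Rn)$-valued functions of $\lambda>0$, and all the terms in \eqref{E: Heisenberg} below are locally integrable in $(\lambda,t)$.

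For such a $t$, set
\[h=f/\|f\|,\qquad g=\lambda^{-1}(\cS-N)h=2Dh-(N/\lambda)h.\]
Then $\|g\|=\sigma/\lambda$, $\Phi_\lambda=(x_1h,h)$ and $N/\lambda=2(Dh,h)$. Also, $h_\lambda=(x_1-\Phi_\lambda)h$ is orthogonal to $h$. Differentiating in $\lambda$,
\[\Phi_{\lambda\lambda}=2\|h_\lambda\|^2,\qquad\partial_\lambda(N/\lambda)=4\re(h_\lambda,Dh)=2\re(h_\lambda,g),\]
and integrating by parts,
\[\im(h_\lambda,g)=2\im(x_1h,Dh)=\int_{\Rn}x_1\partial_{x_1}|h|^2\,dx=-1.\]
Thus, for all real $k$ and $m$, the inequality $2\|g-(k+im)h_\lambda\|^2\ge0$ reads
\begin{equation}\label{E: Heisenberg}
2\sigma^2/\lambda^2-2k\,\partial_\lambda(N/\lambda)+(k^2+m^2)\,\Phi_{\lambda\lambda}\ge4m.
\end{equation}

\smallskip
\emph{Step 2. Averaging in $\log\lambda$.} Set $\lambda=e^s$, $\Theta=\Phi/\lambda^2$ and $\nu=N/\lambda^2$, for $s>0$. By \eqref{E: size}, $\Theta$ is bounded. By \eqref{E: frequency},
\begin{equation}\label{E: error}
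|\nu-\Theta_t|\le Me^{-2s},
\end{equation}
and for each $\delta>0$ we have $2\sigma^2\le(1+\delta)N_t+C_\delta$, with $C_\delta=(1+\delta)^2M^2/(2\delta)$. So \eqref{E: Heisenberg} gives
\begin{equation}\label{E: linear}
(1+\delta)\nu_t-2k(\nu+\nu_s)+(k^2+m^2)(2\Theta+3\Theta_s+\Theta_{ss})\ge4m-C_\delta e^{-2s},
\end{equation}
as distributions in $(0,+\infty)\times(0,1)$.

Fix $\rho\ge0$ in $C_0^\infty(1,2)$ with $\int\rho=1$, and let $\rho_R(s)=R^{-1}\rho(s/R)$. Along some sequence $R\to+\infty$, the uniformly bounded functions $\int\Theta(s,t)\rho_R(s)\,ds$ converge weak-$*$ in $L^\infty(0,1)$ to a function $q$. By \eqref{E: size}, $0\le q\le\ell$.

Test \eqref{E: linear} with $\rho_R(s)\psi(t)$, where $\psi\ge0$ is in $C_0^\infty(0,1)$, and move all derivatives onto the test function. By \eqref{E: error}, replacing $\nu$ by $\Theta_t$ makes an error $O(e^{-2R})$, and the term $C_\delta e^{-2s}$ contributes an error of the same order. The terms containing $s$-derivatives are $O(1/R)$, because $\Theta$ is bounded and $\|\rho_R'\|_{L^1}+\|\rho_R''\|_{L^1}=O(1/R)$. Letting $R\to+\infty$ and then $\delta\to0$, we obtain
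\begin{equation}\label{E: q}
\ddot q-2k\dot q+2(k^2+m^2)q\ge4m,\ \text{for all}\ k,m\in\R,
\end{equation}
as distributions in $(0,1)$.

\smallskip
\emph{Step 3. Conclusion.} Let $0<\e<\frac12$, and let $q_\e$ be the convolution of $q$ with an even, nonnegative mollifier supported in $(-\e,\e)$. In $[\e,1-\e]$, $q_\e$ is smooth, satisfies \eqref{E: q} at every point and, since $\ell$ is affine, $0\le q_\e\le\ell$. It does not vanish there, for otherwise \eqref{E: q} would fail for large $m$. At each point we may therefore choose $k=\dot q_\e/(2q_\e)$ and $m=1/q_\e$, which gives
\[\ddot q_\e-\frac{\dot q_\e^{\,2}}{2q_\e}\ge\frac2{q_\e}.\]
Equivalently, $y=\sqrt{q_\e}$ satisfies $\ddot y\ge y^{-3}$. By Lemma \ref{L: ode},
\[1-2\e\le y(\e)\,y(1-\e)\le\sqrt{\ell(\e)\,\ell(1-\e)}.\]
As $\e$ tends to zero, this becomes $1\le\alpha\beta/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
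The inequality $\lambda x_1\le|x|^2/\beta^2+\beta^2\lambda^2/4$, and its analog for $\alpha$, show that \eqref{E: decay} implies \eqref{E: moments}. By Theorem \ref{T: persistence}, $u$ is in $\cE$. Since $\alpha\beta<4$, Theorem \ref{T: core} forces $u\equiv0$.
\end{proof}

\begin{remark}
Only positive values of $\lambda$ were used. Hence Theorem \ref{T: main} remains true when $|x|$ is replaced by $\max\{x_1,0\}$ in \eqref{E: decay}, so that Gaussian decay is required in just one direction. For one-sided uncertainty principles for the Fourier transform, see Nazarov \cite{Nazarov}.
\end{remark}

\end{document}
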